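\documentclass[12pt]{amsart}
\usepackage{a4wide}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\en}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\W}{{\mathcal W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[A short proof of displacement convexity]{A short proof of displacement
convexity for semidiscrete nonlinear Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given for the theorem of Carrillo, J\"ungel, and Santos on the
displacement $\lambda$-convexity of the entropy of a finite-difference
nonlinear Fokker-Planck equation. The constant $\lambda$ is recovered and slightly
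improved. The main idea is to write the transportation metric as an average of
metrics with affine mobilities. For each of them, one summation by parts
produces a sum of squares, so that neither the derivatives nor the concavity of the
logarithmic mean are needed.
\end{abstract}

\maketitle


\section{Introduction}

Following McCann \cite{Mcc97}, a functional on probability measures is called
displacement convex if it is convex along the geodesics of a transportation
metric. This property yields uniqueness, contraction, and decay estimates for the
associated gradient flow \cite{AGS05}, and one would like numerical schemes to
inherit it. On a grid, its verification tends to be laborious, since the metric
contains a nonlinear mean of neighboring values. The purpose of this note is to remove
this difficulty from the proof of the main theorem of Carrillo, J\"ungel, and Santos
\cite{CJS19}. We begin with the known results.

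Transportation metrics which turn Markov chains into gradient flows were
constructed in \cite{CHLZ12,Maa11,Mie13}. They involve the logarithmic mean
$$
  \Lambda(y,z)=\frac{y-z}{\log y-\log z}\quad\mbox{for }y\neq z,\qquad
  \Lambda(y,y)=y.
$$
Erbar and Maas \cite{ErMa12} used the convexity of the entropy in this metric to
define Ricci curvature bounds. Mielke \cite{Mie13} obtained such bounds for
discretized linear Fokker-Planck equations by means of diagonally dominant matrices.
Further methods for linear chains are the Bochner approach of Fathi and Maas
\cite{FaMa16}, which builds on \cite{CDP09}, and the coupling approach of Pedrotti
\cite{Ped23}. Both rely on the concavity of $\Lambda$. For recent decay estimates for
related schemes, see \cite{JuSc24,MaSc26}.

The nonlinear equation
$$
  \pa_t\rho=\pa_x\bigg(w\,\pa_x\frac{\phi(\rho)}{w}\bigg),\quad x\in(0,1),\qquad
  w=e^{-V},\quad V(x)=\frac{\gamma}{2}x^2,
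$$
with no-flux boundary conditions was treated in \cite{CJS19}. Here, $\gamma>0$, and
$\phi:[0,\infty)\to[0,\infty)$ is continuous, smooth on $(0,\infty)$, and strictly
increasing (hence invertible). For $n\in\N$, set $h=1/n$, $x_i=ih$, and
$w_i=w(x_i)$. The scheme is
\begin{equation}\label{1.scheme}
  \pa_t\rho_i=Z_i(\rho):=\frac{\kappa_i}{h^2}(u_{i+1}-u_i)
  +\frac{\kappa_{i-1}}{h^2}(u_{i-1}-u_i),\quad
  u_i=\frac{\phi(\rho_i)}{w_i},\quad i=0,\ldots,n,
\end{equation}
where $\kappa_i=\sqrt{w_iw_{i+1}}$ for $0\le i<n$. The boundary conditions are
expressed by $\kappa_{-1}=\kappa_n=0$; throughout, terms with a vanishing
coefficient are omitted. The scheme is the gradient flow of the entropy
\begin{equation}\label{1.en}
  \en(\rho)=\sum_{i=0}^n\big(f(\rho_i)+\rho_iV(x_i)\big),\quad f'=\log\phi,
\end{equation}
in the metric $\W$ with mobilities $\kappa_i\Lambda(u_i,u_{i+1})$.

The theorem of \cite[Section~4]{CJS19} states that, if $\phi'\circ\phi^{-1}$ is
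nonincreasing, then $\en$ is displacement $\lambda_h$-convex with
\begin{equation}\label{1.lam}
  \lambda_h(\rho)=\frac{2}{h^2}\big(1-e^{-\gamma h^2/2}\big)\min_i\phi'(\rho_i)
  -2\gamma\cosh(\gamma h)\max_i|\na_h\phi'(\rho_i)|,
\end{equation}
where $\na_h\phi'(\rho_i)=(\phi'(\rho_{i+1})-\phi'(\rho_i))/h$. As this number
depends on $\rho$, the assertion is that the Hessian of $\en$ at each state $\rho$ is
bounded from below by $\lambda_h(\rho)$. The proof in \cite{CJS19} computes the
Hessian as a tridiagonal matrix and estimates its row sums, split into seven terms,
using five properties of $\Lambda$. Among them are formulas for the partial
derivatives and a variational identity from \cite{Mie13}.

We prove the same bound, with the last term in \eqref{1.lam} reduced by a factor of
at least four; see Theorem \ref{thm.main}. Our idea is to work with fluxes instead of
potentials. Then the metric contains $1/\Lambda$, and
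$$
  \frac{1}{\Lambda(u_i,u_{i+1})}=\int_0^1\frac{d\theta}{\ell_i},\qquad
  \ell_i=(1-\theta)u_i+\theta u_{i+1}.
$$
For fixed $\theta$, the flux and the affine mean $\ell$ solve the {\em same} discrete
heat equation, up to terms of order zero. One summation by parts therefore writes the
Hessian exactly as a sum of squares plus a diagonal form; see \eqref{4.id}. No matrix
has to be estimated, and $\Lambda$ enters only through two elementary integrals.

Several ingredients are borrowed. Convexity was derived from the evolution of the action along the
flow by Otto and Westdickenberg \cite{OtWe05} and Daneri and Savar\'e \cite{DaSa08}.
In the linear case, the equation for the flux is the intertwining relation for
birth-death processes; see Chafa\"{\i} and Joulin \cite{ChJo13}. The integral formula
for $1/\Lambda$ is classical \cite{Car72}. Closest in spirit is the work of M\"unch,
Wirth, and Zhang \cite{MWZ24}, who pass from affine means to general operator means
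by interpolation, for linear semigroups satisfying an intertwining curvature bound.
We assume no such bound, and we estimate the terms of order zero only after
integrating over $\theta$. This last estimate (Step~3 below) is a condensed form of
the final part of the proof in \cite{CJS19}. No result of these papers is used.

The note is structured as follows. Section \ref{sec.dc} describes the metric and
expresses the second derivative of the entropy in terms of the action.
The summation by parts is carried out for the heat equation in Section
\ref{sec.heat}, and the theorem is proved in Section \ref{sec.nfp}. The two integrals
are evaluated in Appendix \ref{sec.mean}. Appendix \ref{sec.power}, which is not needed for
the theorem, derives a constant independent of $\rho$ for power laws.


\section{Displacement convexity}\label{sec.dc}

The state space and its tangent space are
$$
  X_n=\Big\{\rho\in(0,\infty)^{n+1}:\sum_{i=0}^n\rho_i=1\Big\},\qquad
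  T=\Big\{\xi\in\R^{n+1}:\sum_{i=0}^n\xi_i=0\Big\}.
$$
Products and quotients of vectors are taken componentwise. Let
$G:\R^{n+1}\to\R^n$, $(G\psi)_i=(\psi_{i+1}-\psi_i)/h$ for $0\le i<n$, and write
$\Lambda_i=\Lambda(u_i,u_{i+1})$. Each $\xi\in T$ has a unique {\em flux} $J\in\R^n$
such that
\begin{equation}\label{2.flux}
  \xi=G^\top(\kappa J),\quad\mbox{i.e.}\quad
  \xi_i=(\kappa_{i-1}J_{i-1}-\kappa_iJ_i)/h.
\end{equation}
The map $\xi\mapsto J$ is linear and does not depend on $\rho$. For instance, the
vector field $Z=-G^\top(\kappa Gu)$ in \eqref{1.scheme} has the flux $-Gu$.
We define the action and the distance by
$$
  \A(\rho,\xi)=\sum_{i=0}^{n-1}\frac{\kappa_iJ_i^2}{\Lambda_i},\qquad
  \W(\rho^0,\rho^1)^2=\inf\int_0^1\A(\rho(s),\rho'(s))\,ds,
$$
where the infimum is over all $C^1$ curves in $X_n$ from $\rho^0$ to $\rho^1$.
This is the distance of \cite{CJS19}. Indeed, the Onsager operator used there is
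$K(\rho)\psi=G^\top(\kappa\Lambda G\psi)$, and $\xi=K(\rho)\psi$ is equivalent to
$J=\Lambda G\psi$, in which case $\A(\rho,\xi)=\langle K(\rho)\psi,\psi\rangle$.

A constant speed geodesic is a curve $\rho:[0,1]\to X_n$ with
$\W(\rho(r),\rho(s))=|r-s|\W(\rho(0),\rho(1))$ for all $r,s\in[0,1]$.
Since $\A$ is a smooth Riemannian metric on $X_n$, such a curve is smooth, solves the
Euler-Lagrange equation of $\A$, and satisfies
$\A(\rho,\rho')=\W(\rho(0),\rho(1))^2$; see, e.g., \cite[Chapter~5]{Pet16}.

\begin{definition}[Displacement convexity]\label{def.dc}
Given a function $\lambda:X_n\to\R$, we call $\en$ displacement $\lambda$-convex if
all constant speed geodesics satisfy
$$
  \frac{d^2}{ds^2}\en(\rho(s))\ge\lambda(\rho(s))\,\W(\rho(0),\rho(1))^2,
  \quad s\in[0,1].
$$
\end{definition}

For any constant $\mu\le\inf_s\lambda(\rho(s))$, in particular for
$\mu=\lambda$ if $\lambda$ is constant, two integrations give the usual inequality
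$$
  \en(\rho(s))\le(1-s)\en(\rho(0))+s\en(\rho(1))
  -\frac{\mu}{2}s(1-s)\W(\rho(0),\rho(1))^2.
$$

For a smooth function $g(\rho,\xi)$ on $X_n\times T$, we set
$$
  \dot g=D_\rho g[Z(\rho)]+D_\xi g[DZ(\rho)\xi].
$$
This is the time derivative of $g$ when $\rho$ solves \eqref{1.scheme} and $\xi$ solves
the linearized scheme. The following criterion is standard (compare
\cite{DaSa08,Mie13,OtWe05}); we include its proof.

\begin{proposition}\label{prop}
Along a constant speed geodesic,
$\frac{d^2}{ds^2}\en(\rho)=-\frac12\dot\A(\rho,\rho')$. Hence, $\en$ is displacement
$\lambda$-convex if $-\dot\A\ge2\lambda\A$ on $X_n\times T$.
\end{proposition}

\begin{proof}
We have $D\en=\log u$ and $G\log u=Gu/\Lambda$, and $Z$ has the flux $-Gu$. Thus, with
$J$ denoting the flux of $\rho'$,
$$
  \frac{d}{ds}\en(\rho)=\langle G\log u,\kappa J\rangle
  =\sum_{i=0}^{n-1}\frac{\kappa_iJ_i(Gu)_i}{\Lambda_i}
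  =-\frac12D_\xi\A(\rho,\rho')[Z(\rho)].
$$
Differentiating again and inserting the Euler-Lagrange equation
$\frac{d}{ds}D_\xi\A=D_\rho\A$ gives
$-\frac12(D_\rho\A[Z]+D_\xi\A[DZ\,\rho'])=-\frac12\dot\A$.
\end{proof}


\section{Semidiscrete heat equation}\label{sec.heat}

Let $a_0,\ldots,a_n\ge0$ with $a_0=a_n=0$, and define for $y\in\R^n$
$$
  (\Delta_ay)_i=a_{i+1}(y_{i+1}-y_i)+a_i(y_{i-1}-y_i),\quad i=0,\ldots,n-1.
$$
It is well known that $\sum_iJ_i^2/\ell_i$ is nonincreasing in time if both $J$ and $\ell>0$
solve the heat equation $\pa_ty=\Delta_ay$. We need the identity behind this fact.

\begin{lemma}\label{lem.heat}
Let $J\in\R^n$, $\ell\in(0,\infty)^n$, and $v=J/\ell$. Then
$$
  \sum_{i=0}^{n-1}\big(v_i^2(\Delta_a\ell)_i-2v_i(\Delta_aJ)_i\big)
  =\sum_{i=1}^{n-1}a_i(\ell_{i-1}+\ell_i)(v_i-v_{i-1})^2.
$$
\end{lemma}

\begin{proof}
After summation by parts, the left-hand side becomes
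$$
  \sum_{i=1}^{n-1}a_i(v_i-v_{i-1})
  \big[2(v_i\ell_i-v_{i-1}\ell_{i-1})-(v_i+v_{i-1})(\ell_i-\ell_{i-1})\big],
$$
and the square bracket equals $(\ell_{i-1}+\ell_i)(v_i-v_{i-1})$.
\end{proof}


\section{Semidiscrete nonlinear Fokker-Planck equations}\label{sec.nfp}

We are now in a position to prove the main result.

\begin{theorem}\label{thm.main}
Let $\phi'\circ\phi^{-1}$ be nonincreasing and $\gamma>0$. Then the entropy
\eqref{1.en} is displacement $\lambda_h^*$-convex with respect to $\W$, where
$$
  \lambda_h^*(\rho)=\frac{2}{h^2}\big(1-e^{-\gamma h^2/2}\big)
  \min_{0\le i\le n}\phi'(\rho_i)
  -\frac{\sinh(\gamma h/2)}{h}\max_{0\le i<n}|\na_h\phi'(\rho_i)|.
$$
In particular, it is displacement $\lambda_h$-convex with $\lambda_h$ from
\eqref{1.lam}. If $\phi$ is the identity, both constants are equal to
$2h^{-2}(1-e^{-\gamma h^2/2})$, which tends to $\gamma$ as $h\to0$.
\end{theorem}

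\begin{proof}
Fix $(\rho,\xi)\in X_n\times T$, let $J$ be the flux of $\xi$, and put
$p_i=\phi'(\rho_i)\ge0$ and
$$
  a_i=\frac{\kappa_{i-1}\kappa_i}{w_i}p_i,\qquad
  b_i=w_{i+1}p_i-a_{i+1},\qquad c_i=w_ip_{i+1}-a_i.
$$
The coefficient $a_i\ge0$ is defined for $0\le i\le n$, with $a_0=a_n=0$. In the
remaining formulas, $0\le i<n$.

{\em Step 1: Two heat equations.} The chain rule gives $\dot u=pZ/w$ and
$\dot\xi=-G^\top(\kappa G(p\xi/w))$, that is, $\dot J=-G(p\xi/w)$. Inserting
\eqref{1.scheme} and \eqref{2.flux} and using $\kappa_i^2=w_iw_{i+1}$, we find that
\begin{align*}
  h^2\kappa_i\dot J_i &= a_{i+1}J_{i+1}+a_iJ_{i-1}-(w_{i+1}p_i+w_ip_{i+1})J_i,\\
  h^2\kappa_i\dot u_i &= (a_{i+1}+b_i)(u_{i+1}-u_i)+a_i(u_{i-1}-u_i),\\
  h^2\kappa_i\dot u_{i+1} &= a_{i+1}(u_{i+2}-u_{i+1})+(a_i+c_i)(u_i-u_{i+1}).
\end{align*}
Let $\theta\in[0,1]$ and $\ell_i=(1-\theta)u_i+\theta u_{i+1}$. We rewrite the first
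equation and add the other two with weights $1-\theta$ and $\theta$:
\begin{equation}\label{4.heat}
\begin{aligned}
  h^2\kappa_i\dot J_i &= (\Delta_aJ)_i-(b_i+c_i)J_i,\\
  h^2\kappa_i\dot\ell_i &= (\Delta_a\ell)_i+b_i(u_{i+1}-\ell_i)+c_i(u_i-\ell_i).
\end{aligned}
\end{equation}

{\em Step 2: A sum of squares.} Set $v=J/\ell$. By Lemma \ref{lem.mean},
$\A=\int_0^1\sum_i\kappa_iJ_i^2\ell_i^{-1}d\theta$, and so
$-\dot\A=\int_0^1\sum_i\kappa_i(v_i^2\dot\ell_i-2v_i\dot J_i)d\theta$.
We insert \eqref{4.heat}. Lemma \ref{lem.heat} takes care of the terms containing
$\Delta_a$, and the others add up to
$\sum_iJ_i^2\ell_i^{-2}(b_i(\ell_i+u_{i+1})+c_i(\ell_i+u_i))$.
Integrating them with Lemma \ref{lem.mean}, we obtain
\begin{equation}\label{4.id}
  -h^2\dot\A=\int_0^1\sum_{i=1}^{n-1}a_i(\ell_{i-1}+\ell_i)(v_i-v_{i-1})^2d\theta
  +\sum_{i=0}^{n-1}R_iJ_i^2,
\end{equation}
where
$$
  R_i=b_i\bigg(\frac{1}{\Lambda_i}+\frac{1}{u_i}\bigg)
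  +c_i\bigg(\frac{1}{\Lambda_i}+\frac{1}{u_{i+1}}\bigg).
$$
The integral is nonnegative. In view of Proposition \ref{prop}, it remains to show that
$R_i\ge2h^2\lambda_h^*\kappa_i/\Lambda_i$.

{\em Step 3: Estimate of $R_i$.} Let $q=e^{-\gamma h^2/2}$. For $0<j<n$, we have
$a_j=\sqrt{w_{j-1}w_{j+1}}\,p_j=qw_jp_j$, so $a_j\le qw_jp_j$ for all $0\le j\le n$.
With $\sigma=w_{i+1}(\Lambda_i^{-1}+u_i^{-1})$ and
$\tau=w_i(\Lambda_i^{-1}+u_{i+1}^{-1})$, it follows that
$$
  R_i\ge\sigma(p_i-qp_{i+1})+\tau(p_{i+1}-qp_i)
  =(1-q)(\sigma p_{i+1}+\tau p_i)+(\sigma-\tau)(p_i-p_{i+1}).
$$
The arithmetic-geometric mean inequality and $\sqrt{u_iu_{i+1}}\le\Lambda_i$ yield
$$
  \sigma p_{i+1}+\tau p_i\ge2\kappa_i\sqrt{p_ip_{i+1}}
  \bigg(\frac{1}{\Lambda_i}+\frac{1}{\sqrt{u_iu_{i+1}}}\bigg)
  \ge\frac{4\kappa_i}{\Lambda_i}\sqrt{p_ip_{i+1}}.
$$
Moreover, $w_i-w_{i+1}=2\kappa_i\sinh\delta_i$ with
$\delta_i=\frac12(V(x_{i+1})-V(x_i))\in[0,\gamma h/2]$. Writing out $\sigma-\tau$, we
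arrive at
\begin{equation}\label{4.R}
\begin{aligned}
  R_i&\ge\frac{\kappa_i}{\Lambda_i}
  \Big(4(1-q)\sqrt{p_ip_{i+1}}-2(p_i-p_{i+1})\sinh\delta_i\Big)\\
  &\phantom{xx}{}+\kappa_i^2(p_i-p_{i+1})
  \bigg(\frac{1}{\phi(\rho_i)}-\frac{1}{\phi(\rho_{i+1})}\bigg).
\end{aligned}
\end{equation}
The second line is nonnegative because $\phi'\circ\phi^{-1}$ is nonincreasing, and the
first one is at least $2h^2\lambda_h^*\kappa_i/\Lambda_i$, as required.
Finally, $\lambda_h^*\ge\lambda_h$, since
$h^{-1}\sinh(\gamma h/2)\le\frac{\gamma}{2}\cosh(\gamma h)$.
\end{proof}

\begin{remark}
The quantity $\Lambda_i^2R_i$ is the lower bound for the row sums obtained in
\cite{CJS19}. Steps 1 and 2 replace its derivation by the identity \eqref{4.id}, which
holds for every potential. Step 3 uses only $a_j\le qw_jp_j$ and a bound for
$|\delta_i|$. Therefore, Theorem \ref{thm.main} holds for any $V\in C^2([0,1])$ with
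$V''\ge\gamma\ge0$ and $|V'|\le L$ if $\sinh(\gamma h/2)$ is replaced by $\sinh(Lh/2)$.
For $V=0$, this gives $\lambda_h^*=0$.
\end{remark}


\begin{appendix}

\section{Properties of the logarithmic mean}\label{sec.mean}

The next lemma contains all the facts on $\Lambda$ that were used, apart from its
definition.

\begin{lemma}\label{lem.mean}
Let $y,z>0$ and $\ell=(1-\theta)y+\theta z$. Then
$$
  \int_0^1\frac{d\theta}{\ell}=\frac{1}{\Lambda(y,z)},\qquad
  \int_0^1\frac{d\theta}{\ell^2}=\frac{1}{yz},\qquad \sqrt{yz}\le\Lambda(y,z).
$$
\end{lemma}

\begin{proof}
The case $y=z$ is clear. Otherwise, substitute $d\ell=(z-y)d\theta$ in both integrals.
The last claim follows from the first two by the Cauchy-Schwarz inequality.
\end{proof}


\section{A uniform estimate for power laws}\label{sec.power}

The second line of \eqref{4.R}, which was dropped above, can absorb the term involving
$\na_h\phi'$.

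\begin{example}
Let $\phi(r)=r^\alpha$ with $1/2\le\alpha<1$ and $\nu=(1-\alpha)/\alpha\in(0,1]$.
We claim that $\en$ is displacement $\mu_h$-convex on all of $X_n$ with the constant
$$
  \mu_h=\frac{2\alpha}{h^2}\bigg(1-e^{-\gamma h^2/2}
  -\frac{\nu}{4}\sinh^2\frac{\gamma h}{2}\bigg),
$$
provided that $\mu_h\ge0$. Since $\mu_h\to\gamma(\alpha-(1-\alpha)\gamma/8)$ as
$h\to0$, the constant is positive if $\gamma<8\alpha/(1-\alpha)$ and $h$ is small.

To see this, write $\phi(\rho_{i+1})/\phi(\rho_i)=e^{2\eta}$ and
$\bar p=\sqrt{p_ip_{i+1}}$. Then $p_i-p_{i+1}=2\bar p\sinh(\nu\eta)$, and the second
line of \eqref{4.R} equals
$4\kappa_i\bar p\sinh(\nu\eta)\sinh\eta/\sqrt{u_iu_{i+1}}\ge0$.
Using $\sqrt{u_iu_{i+1}}\le\Lambda_i$ once more, we infer that
$$
  R_i\ge\frac{4\kappa_i\bar p}{\Lambda_i}
  \big(1-q+\sinh(\nu\eta)(\sinh\eta-\sinh\delta_i)\big).
$$
The product $\sinh(\nu\eta)(\sinh\eta-\sinh\delta_i)$ is negative only for
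$0<\eta<\delta_i$. In this range, $\sinh(\nu\eta)\le\nu\sinh\eta$, so the product is
at least $-\frac{\nu}{4}\sinh^2\delta_i$. Finally, $\bar p\ge\alpha$ because
$\rho_j\le1$ for all $j$. Hence $R_i\ge2h^2\mu_h\kappa_i/\Lambda_i$, and the claim follows from
\eqref{4.id} and Proposition \ref{prop}.
\end{example}

\end{appendix}


\end{document}
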